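\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\clip}{clip}

\def\R{\mathbb{R}}
\def\D{\mathbf{D}}
\def\I{\mathbf{I}}
\def\M{\mathbf{M}}
\def\P{\mathbf{P}}
\def\tM{\widetilde{\mathbf{M}}}
\def\vb{\boldsymbol{b}}
\def\vc{\boldsymbol{c}}
\def\ve{\boldsymbol{e}}
\def\vg{\boldsymbol{g}}
\def\vr{\boldsymbol{r}}
\def\vt{\boldsymbol{t}}
\def\vu{\boldsymbol{u}}
\def\vw{\boldsymbol{w}}
\def\vx{\boldsymbol{x}}
\def\vy{\boldsymbol{y}}
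\def\vzero{\boldsymbol{0}}
\def\xs{\boldsymbol{x}^{\ast}}
\def\eps{\varepsilon}
\def\dmax{d_{\max}}

\title{A Short Analysis of Sublinear-Time Solvers for\\ Asymmetric Diagonally Dominant Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kwok, Wei, and Yang [ITCS 2026] showed that a linear functional $\vt^{\top}\xs$ of a solution to a row or column diagonally dominant system $\M\vx=\vb$ can be estimated in sublinear time, given a lower bound $\gamma$ on the maximum $p$-norm gap of $\M$.
We give a short, self-contained proof of all five of their main algorithmic bounds and of the convergence and truncation theorems on which these rest.

The proof has two lemmas.
One computes the mean of a sum along a random walk.
The other replaces multi-level push by a soft-thresholded Richardson iteration, whose total work is bounded by a telescoping sum.

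Three of the five results become stronger.
Up to logarithmic factors, the deterministic bound improves from $\gamma^{-3}$ to $\gamma^{-2}$, the two bidirectional bounds improve from $\gamma^{-7/3}$ and $\gamma^{-5/2}$ to $\gamma^{-5/3}$ and $\gamma^{-2}$, and the $\gamma^{-2}$ bound for error $\eps\|\xs\|_{\infty}$ no longer needs sign assumptions.
We also show that one auxiliary claim of that paper, that the gap is always positive, is false.
The algorithmic theorems do not depend on it.
\end{abstract}

\section{Introduction}

Diagonally dominant linear systems can be solved in nearly linear time, whether they are symmetric~\cite{ST14} or not~\cite{CKP17}.
If only one entry of the solution is wanted, it may be unnecessary even to read the input.
Andoni, Krauthgamer, and Pogrow~\cite{AKP19} proved this for well-conditioned symmetric systems.
Kwok, Wei, and Yang~\cite{KWY26} removed the symmetry assumption, and obtained five running-time bounds by random-walk sampling, local push, and a combination of the two.

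Their proof of these bounds passes through twelve lemmas.
These include norm estimates for restricted operators, two inductive invariants of a multi-level push procedure, and separate concentration arguments for the two bidirectional bounds.
We prove the same bounds, or better ones, from two lemmas.
The main change is to push only the part of a coordinate that exceeds the threshold.
Every push then removes a fixed amount of mass, and counting this mass bounds the running time.

Statements~\ref{thm:solution} to~\ref{thm:bidirectional} below are numbered like their counterparts in the arXiv version of~\cite{KWY26}.
We do not revisit the average-case variants or the graph applications in that paper.

\subsection{Basic Notations}

For $\M\in\R^{n\times n}$, let $d(v):=\M(v,v)$, let $\D$ be the diagonal matrix with these entries, and let $\dmax$ be the largest of them.
We always assume $d(v)>0$.
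The matrix is \emph{RDD} if $\sum_{u\ne v}|\M(v,u)|\le d(v)$ for every $v$, \emph{CDD} if $\M^{\top}$ is RDD, \emph{RCDD} if both hold, and \emph{SDD} if it is symmetric and RDD.
The suffix Z means that no off-diagonal entry is positive.

We write $\|\vu\|_0$ for the number of nonzero entries of $\vu$, $\ve_v$ for a standard basis vector, and a superscript $+$ for the pseudoinverse.
Put $\tM:=\D^{-1/2}\M\D^{-1/2}$.
For SDD $\M$, the \emph{spectral gap} $\gamma(\M)$ is half the smallest nonzero eigenvalue of $\tM$.

\subsection{Problem Formulation}

The model is that of~\cite{KWY26}.
The input is an RDD or CDD matrix $\M$ and nonzero vectors $\vb\in\range(\M)$ and $\vt\in\R^n$.
Reading $d(v)$, $\vb(v)$, or $\vt(v)$ takes constant time, and reading a row or column of $\M$ takes time proportional to its number of nonzero entries.
Arithmetic and dictionary operations have unit cost.
The task is to estimate $\vt^{\top}\xs$ for the solution $\xs$ fixed in Theorem~\ref{thm:solution}.
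Each algorithm uses one or both of the following assumptions.
\begin{itemize}
\item[(A1)] $\|\vt\|_1$ is known, and an index $v$ can be drawn with probability $|\vt(v)|/\|\vt\|_1$ in constant time.
\item[(A2)] Every nonzero entry of $\M$ has absolute value $\Omega(1)$, and the nonzero entries of $\vb$ can be listed in time $O(\|\vb\|_0)$.
\end{itemize}

\subsection{Previous Work}

For SDD systems with spectral gap at least $\gamma$, the algorithm of~\cite{AKP19} estimates one entry of $\xs$ within $\eps\|\D^{-1}\vb\|_{\infty}$ using $\widetilde{O}(\gamma^{-3}\eps^{-2})$ random-walk steps.
The same paper proves that $\widetilde{\Omega}(\gamma^{-2})$ queries are necessary even for the weaker guarantee $\eps\|\xs\|_{\infty}$, when $\eps=\Theta(1/\log n)$ and $1/\gamma=O(\sqrt{n}/\log n)$.
The definitions in the next subsection, and the original forms of the theorems that follow, are due to~\cite{KWY26}.
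We know of no other proof of those theorems in their full generality.

\subsection{Formulation of $\xs$ and the $p$-Norm Gaps}

Set
\[
\P:=\I-\tfrac12\D^{-1}\M,\qquad \vc:=\tfrac12\D^{-1}\vb,\qquad \vx_L:=\sum_{\ell=0}^{L-1}\P^{\ell}\vc .
\]
The system $\M\vx=\vb$ is equivalent to $\vx=\P\vx+\vc$.
The partial sums are the Richardson iterates $\vx_0=\vzero$ and $\vx_{k+1}=\P\vx_k+\vc$.

\begin{theorem}\label{thm:solution}
If $\M$ is RDD or CDD and $\vb\in\range(\M)$, then $\xs:=\lim_{L\to\infty}\vx_L$ exists and $\M\xs=\vb$.
If $\M$ is SDD, then $\xs=\D^{-1/2}\tM^{+}\D^{-1/2}\vb$.
\end{theorem}

The subspace $U:=\range(\I-\P)$ contains $\vc$ and is mapped into itself by $\P$.
For $p\in[1,\infty]$, the \emph{$p$-norm gap} and the \emph{maximum $p$-norm gap} are
\[
\gamma_p(\M):=1-\max_{\vzero\ne\vu\in U}\frac{\|\D^{1/p}\P\vu\|_p}{\|\D^{1/p}\vu\|_p},
\qquad
\gamma_{\max}(\M):=\max_{p\in[1,\infty]}\gamma_p(\M).
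\]
The definition in~\cite{KWY26} is the same one, written in the variable $\D^{1/p}\vu$.

Theorem~1.2 of~\cite{KWY26} asserts that $0<\gamma_{\max}(\M)\le1$ for every RDD or CDD matrix, and identifies the gap in the SDD case.
The strict inequality is false, and the remaining assertions are true.

\begin{proposition}\label{prop:gap}
We always have $\gamma_{\max}(\M)\le1$, and $\gamma_{\max}(\M)=\gamma_2(\M)=\gamma(\M)$ if $\M$ is SDD.
However, there is an invertible $5\times5$ RDD matrix with $\gamma_{\max}(\M)=0$.
\end{proposition}

Nothing below uses this proposition, because a positive gap is a hypothesis of all the remaining theorems, both here and in~\cite{KWY26}.

\begin{theorem}\label{thm:truncation}
Let $0<\gamma\le\gamma_{\max}(\M)$ and $\tau>0$, and put $K:=\dmax\|\vt\|_0\|\D^{-1}\vt\|_{\infty}\|\vb\|_0\|\D^{-1}\vb\|_{\infty}$.
Then $|\vt^{\top}\xs-\vt^{\top}\vx_L|\le\tau/2$ for every positive integer
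\begin{equation}\label{eq:L}
L\ge\frac1\gamma\ln\frac{K}{\gamma\tau}.
\end{equation}
\end{theorem}

\subsection{Main Algorithmic Results}

Each algorithm receives $\eps>0$ and a number $0<\gamma\le\gamma_{\max}(\M)$.
It chooses $L$ by~\eqref{eq:L}, where $\tau$ is the error allowed in the theorem.
As in~\cite{KWY26}, an upper bound on the argument of the logarithm is assumed known, so $L$ is $1/\gamma$ times a logarithmic factor.
For RDD $\M$, let $f$ be the cost of one step of the substochastic walk that moves from $v$ to $u$ with probability $|\P(v,u)|$ and reads the sign of that entry.
This is $f_{\mathrm{row}}(\M)$ in~\cite{KWY26}.
Randomized algorithms must succeed with probability at least $3/4$.

The first three results use random walks alone.

\begin{theorem}\label{thm:cubic}
If $\M$ is RDD and \textup{(A1)} holds, then a randomized algorithm estimates $\vt^{\top}\xs$ within $\eps\|\D^{-1}\vb\|_{\infty}$ in time $O\big(f\|\vt\|_1^2L^3\eps^{-2}\big)$.
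\end{theorem}

\begin{theorem}\label{thm:square}
If $\M$ is RDD and \textup{(A1)} holds, then a randomized algorithm estimates $\vt^{\top}\xs$ within $\eps\|\xs\|_{\infty}$ in time $O\big(f\|\vt\|_1^2L^2\eps^{-2}\big)$.
\end{theorem}

In~\cite{KWY26}, Theorem~\ref{thm:square} also requires that $\M$ be RDDZ and that $\vb,\vt\ge\vzero$.
Without these conditions it covers all SDD systems, so its dependence on $\gamma$ meets the lower bound of~\cite{AKP19} up to logarithmic factors.

\begin{theorem}\label{thm:relative}
Let $\M$ be RDDZ, $\vb,\vt\ge\vzero$, and $\vt^{\top}\xs>0$.
If \textup{(A1)} holds and $\|\D^{-1}\vb\|_{\infty}$ is known, then a randomized algorithm estimates $\vt^{\top}\xs$ within $\eps\,\vt^{\top}\xs$ in expected time
\[
O\left(\frac{f\|\vt\|_1\|\D^{-1}\vb\|_{\infty}L^2}{\eps^2\,\vt^{\top}\xs}\right).
\]
\end{theorem}

The last two results use local push, first alone and then together with random walks.

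\begin{theorem}\label{thm:push}
If $\M$ is RCDD and \textup{(A2)} holds, then a deterministic algorithm estimates $\vt^{\top}\xs$ within $\eps\|\vt\|_1$ in time $O\big(\|\vb\|_0+\|\vb\|_1L^2\eps^{-1}\big)$.
\end{theorem}

\begin{theorem}\label{thm:bidirectional}
If $\M$ is RCDD, \textup{(A1)} and \textup{(A2)} hold, and $f$ is known, then a randomized algorithm estimates $\vt^{\top}\xs$ within $\eps$ in time
\[
O\left(\|\vb\|_0+\min\left\{
\frac{f^{1/3}\|\vt\|_1^{2/3}\|\vb\|_1^{2/3}L^{5/3}}{\eps^{2/3}},\
\frac{f^{1/2}\|\vt\|_1\|\vb\|_1^{1/2}\|\D^{-1}\vb\|_{\infty}^{1/2}L^{2}}{\eps}
\right\}\right).
\]
\end{theorem}

The corresponding bounds of~\cite{KWY26} have $L^3$ in Theorem~\ref{thm:push}, and $L^{7/3}$ and $L^{5/2}$ in Theorem~\ref{thm:bidirectional}.
They are otherwise identical.

\paragraph{Remark.}
As in~\cite{KWY26}, Theorems~\ref{thm:cubic}, \ref{thm:relative}, \ref{thm:push}, and~\ref{thm:bidirectional} have transposed versions.
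The quantity estimated is still $\vt^{\top}\xs$, but rows are exchanged with columns, and $\vb$ with $\vt$, in the hypotheses and bounds.
We verify this at the end of Section~\ref{sec:bidirectional}.

\subsection{Technical Overview}

Run the Richardson iteration, but in round $k$ hold back a vector $\vr_k$, so that $\vy_{k+1}=\P\vy_k+\vc-\vr_k$.
Whatever is held back, linearity gives
\[
\vx_L=\vy_L+\sum_{\ell=0}^{L-1}\P^{\ell}\vr_{L-1-\ell}.
\]
For RDD $\M$, one random walk gives an unbiased estimate of $\vt^{\top}$ times the last sum.
Holding back everything, that is, $\vr_k=\vc$, yields the pure sampling algorithms.

For the other algorithms we hold back as much as possible subject to $\|\vr_k\|_{\infty}\le\theta$.
A coordinate $v$ that stays nonzero costs $O(d(v))$ time, and it has just given up $\theta d(v)$ of the mass $\|\D\vy\|_1$.
For CDD $\M$, multiplication by $\P$ creates no mass, and only $\|\vb\|_1/2$ enters per round.
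The total work is therefore $O(L\|\vb\|_1/\theta)$, while the error is at most $L\theta$ per coordinate.
The push procedure of~\cite{KWY26} has the same work bound but an error bound of order $L^2\theta$, which accounts for our better exponents.

Finally, the second bidirectional bound needs no analysis of its own.
It is a weighted geometric mean of the first one and the bound for pure sampling.
The same is true of the bounds in~\cite{KWY26}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} lists the elementary facts we need, and Section~\ref{sec:related} discusses the origins of the techniques.
Section~\ref{sec:algebra} proves Statements~\ref{thm:solution} to~\ref{thm:truncation}.
Sections~\ref{sec:walk}, \ref{sec:push}, and~\ref{sec:bidirectional} prove the algorithmic theorems.

\section{Preliminaries}\label{sec:prelim}

The matrices $\P$ and $\D\P\D^{-1}=\I-\frac12\M\D^{-1}$ have all diagonal entries equal to $\frac12$.
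If $\M$ is RDD, the off-diagonal entries in each row of $\P$ have absolute sum at most $\frac12$.
If $\M$ is CDD, the same holds for each column of $\D\P\D^{-1}$.
Hence, for every vector $\vu$,
\begin{align}
\text{RDD:}&\qquad \|\P\vu\|_{\infty}\le\|\vu\|_{\infty}\quad\text{and}\quad\|(\I-\P)\vu\|_{\infty}\le\|\vu\|_{\infty},\label{eq:row}\\
\text{CDD:}&\qquad \|\D\P\vu\|_1\le\|\D\vu\|_1.\label{eq:col}
\end{align}
In either case, Gershgorin's theorem places the eigenvalues of $\P$ in the disc $|z-\frac12|\le\frac12$.

By Chebyshev's inequality, the average of $\lceil4V/\delta^2\rceil$ independent copies of a random variable of variance at most $V$ is within $\delta$ of its mean with probability at least $3/4$.
For Theorem~\ref{thm:relative} we also use Wald's identities~\cite{Dur19}.
Let $Y_1,Y_2,\dots$ be i.i.d.\ with mean $\mu$ and finite variance, let $N$ be a stopping time with finite mean, and let $S=Y_1+\dots+Y_N$.
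Then $\E[S]=\mu\E[N]$ and $\E[(S-\mu N)^2]=\Var[Y_1]\E[N]$.

\section{Other Related Work}\label{sec:related}

Random-walk estimation of Neumann series goes back to von Neumann and Ulam~\cite{FL50}.
Summing along the whole walk is due to Wasow~\cite{Was52} and is also done in~\cite{AKP19}.
The expansion of the second moment that we use for Theorem~\ref{thm:square} is classical for such estimators; see~\cite{SG69}.
The stopping rule for Theorem~\ref{thm:relative} is that of Dagum, Karp, Luby, and Ross~\cite{DKLR00}, which~\cite{KWY26} also uses.
Feng, Li, and Peng~\cite{FLP25} give random-walk solvers for asymmetric systems in terms of other parameters, namely a margin of strict dominance or an $\infty$-norm condition number.

Local push originates in~\cite{ACL06}, and we take from~\cite{LBG16} the idea of correcting it by random walks.
Iterative soft thresholding~\cite{DDD04} was brought to local PageRank computation by Fountoulakis et al.~\cite{FRS19}, whose work is the closest to Section~\ref{sec:push}.
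They use convexity and monotonicity on undirected graphs to confine the iterates to the support of an $\ell_1$-regularized optimum, and bound the volume of that support by a mass count.
Our observation is that the mass count can be applied directly to consecutive iterates.
It then needs no symmetry, sign condition, invertibility, or objective function.
A randomized way to sparsify Richardson iterates is studied in~\cite{WW23}.

On undirected graphs, recent work accelerates local PageRank computation by more elaborate methods~\cite{WY26,CWY26,Zho26}.
In particular, Cui, Wei, and Yang~\cite{CWY26} already improve the effective-resistance bounds of~\cite{KWY26} through a reduction to PageRank, and we claim no new bound for that special case.

\section{Formulation of $\xs$ and the $p$-Norm Gaps}\label{sec:algebra}

\begin{proof}[Proof of Theorem~\ref{thm:solution}]
Every eigenvalue of $\P$ lies in the disc $|z-\frac12|\le\frac12$, so it equals $1$ or has modulus less than $1$.
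By~\eqref{eq:row} or~\eqref{eq:col} the powers of $\P$ are bounded, so every Jordan block for the eigenvalue $1$ has size one.
Thus $\P^L$ converges.
Write $\vb=\M\vw$.
Then $\vc=(\I-\P)\vw$, so $\vx_L=\vw-\P^L\vw$ converges too.
Taking limits in $\vx_{L+1}=\P\vx_L+\vc$ gives $\M\xs=\vb$.

All $\vx_L$ lie in $U$, and hence so does $\xs$.
If $\M$ is SDD, then $\D^{1/2}\xs$ lies in $\D^{1/2}U=\range(\tM)=\ker(\tM)^{\perp}$, and $\tM$ maps it to $\D^{-1/2}\vb$.
These two properties characterize $\tM^{+}\D^{-1/2}\vb$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The bound $\gamma_{\max}(\M)\le1$ is immediate.
If $\M$ is SDD, then $\D^{1/2}\P\D^{-1/2}=\I-\frac12\tM$ is symmetric with eigenvalues in $[0,1]$.
Its largest eigenvalue on $\D^{1/2}U=\range(\tM)$ is $1-\gamma(\M)$, so $\gamma_2(\M)=\gamma(\M)$.
The corresponding eigenvector of $\P$ in $U$ shows that $\gamma_p(\M)\le\gamma(\M)$ for all $p$.

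For the example, let $\M:=\I-(\ve_2+\ve_3+\ve_4+\ve_5)\ve_1^{\top}$.
This matrix is RDD and invertible, so $U=\R^5$, and $\D=\I$.
If $\vu=(1,s,s,s,s)^{\top}$, then $\P\vu$ has one entry $\frac12$ and four entries $\frac{1+s}{2}\ge\sqrt{s}$.
For finite $p$, the choice $s=4^{-1/p}$ gives $\|\P\vu\|_p^p>4s^{p/2}=2=\|\vu\|_p^p$, so $\gamma_p(\M)<0$.
The choice $s=1$, together with~\eqref{eq:row}, gives $\gamma_{\infty}(\M)=0$.
\end{proof}

The incorrect step in~\cite{KWY26} is in Lemma~4.2, where equality in the triangle inequality is taken to force two vectors to be parallel.
This fails for the $1$-norm and the $\infty$-norm.
That lemma also underlies the original proof of Theorem~\ref{thm:solution}, which the argument above therefore repairs.
The next proof is essentially the original one.

\begin{proof}[Proof of Theorem~\ref{thm:truncation}]
Choose $p$ with $\gamma_p(\M)\ge\gamma$, and let $1/p+1/q=1$.
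Since every $\P^{\ell}\vc$ lies in $U$, H\"older's inequality gives
\[
|\vt^{\top}\P^{\ell}\vc|\le(1-\gamma)^{\ell}\,\|\D^{-1/p}\vt\|_q\,\|\D^{1/p}\vc\|_p\le(1-\gamma)^{\ell}K/2,
\]
because $\|\D^{-1/p}\vt\|_q\le\dmax^{1/q}\|\vt\|_0\|\D^{-1}\vt\|_{\infty}$ and $\|\D^{1/p}\vc\|_p\le\dmax^{1/p}\|\vb\|_0\|\vc\|_{\infty}$.
The sum over $\ell\ge L$ is at most $Ke^{-\gamma L}/(2\gamma)\le\tau/2$.
\end{proof}

From now on it suffices to estimate $\vt^{\top}\vx_L$ within half of the allowed error.

\section{Random-Walk Sampling}\label{sec:walk}

Let $\M$ be RDD and assume (A1).
Draw $v_0$ with probability $|\vt(v_0)|/\|\vt\|_1$ and set $\sigma_0:=\sgn\vt(v_0)$.
From $v_{\ell}$, move to $v_{\ell+1}:=u$ with probability $|\P(v_{\ell},u)|$ and set $\sigma_{\ell+1}:=\sigma_{\ell}\sgn\P(v_{\ell},u)$.
With the remaining probability, stay at $v_{\ell}$ and set $\sigma_{\ell+1}:=0$.
For every vector $\vg$ and all $j\ge\ell$,
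\begin{equation}\label{eq:step}
\E\big[\sigma_j\vg(v_j)\bigm|\text{the walk up to time }\ell\big]=\sigma_{\ell}\,(\P^{j-\ell}\vg)(v_{\ell}).
\end{equation}
For $j=\ell+1$ this is the definition of a step, and the general case follows by iterating.

\begin{lemma}\label{lem:walk}
Let $\vg_0,\dots,\vg_{L-1}$ be vectors whose entries can be read in constant time, with $\|\vg_{\ell}\|_{\infty}\le\rho$.
Then
\[
Z:=\|\vt\|_1\sum_{\ell=0}^{L-1}\sigma_{\ell}\,\vg_{\ell}(v_{\ell})
\qquad\text{has mean}\qquad
\vt^{\top}\sum_{\ell=0}^{L-1}\P^{\ell}\vg_{\ell}.
\]
Given $\rho/\delta$, a randomized algorithm estimates this mean within $\delta$ in time $O\big(f\|\vt\|_1^2L^3(\rho/\delta)^2\big)$.
\end{lemma}

\begin{proof}
The mean follows from~\eqref{eq:step} and the choice of $(v_0,\sigma_0)$.
One sample costs $O(fL)$ and satisfies $|Z|\le B:=\|\vt\|_1L\rho$.
If $B\le\delta$, output $0$.
Otherwise, average $\lceil4B^2/\delta^2\rceil$ samples.
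\end{proof}

For the rest of this section take $\vg_{\ell}=\vc$ and $\rho=\|\vc\|_{\infty}$, so that $\E[Z]=\vt^{\top}\vx_L$.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Apply Lemma~\ref{lem:walk} with $\delta=\frac12\eps\|\D^{-1}\vb\|_{\infty}$, for which $\rho/\delta=1/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We may assume $\eps<\|\vt\|_1$, since otherwise $0$ is a valid output.
We have $\vc=(\I-\P)\xs$ and $\vx_k=\xs-\P^k\xs$, so~\eqref{eq:row} gives $\|\vc\|_{\infty}\le\|\xs\|_{\infty}$ and $\|\vx_k\|_{\infty}\le2\|\xs\|_{\infty}$.
Put $a_{\ell}:=\sigma_{\ell}\vc(v_{\ell})$.
Expanding the square and then using~\eqref{eq:step},
\[
\frac{\E[Z^2]}{\|\vt\|_1^2}
\le2\sum_{\ell=0}^{L-1}\E\bigg[a_{\ell}\sum_{j=\ell}^{L-1}a_j\bigg]
=2\sum_{\ell=0}^{L-1}\E\big[a_{\ell}\,\sigma_{\ell}\,\vx_{L-\ell}(v_{\ell})\big]
\le4L\|\xs\|_{\infty}^2 .
\]
Hence $\lceil64\|\vt\|_1^2L/\eps^2\rceil$ samples, each of cost $O(fL)$, give error at most $\frac12\eps\|\xs\|_{\infty}$.
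\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
We may assume $\eps<1$, since otherwise $0$ is a valid output.
Now $\P$, $\vc$, and $\vt$ are nonnegative.
So $Z/B\in[0,1]$, and its mean $\mu=\vt^{\top}\vx_L/B$ satisfies $\frac12\vt^{\top}\xs\le B\mu\le\vt^{\top}\xs$ by the choice of $L$.

Draw copies of $Z/B$ until their sum $S$ reaches $h:=72/\eps^2$, and let $N$ be the number drawn.
Then $h\le S\le2h$, and $N$ has finite mean because $\mu>0$.
Since $\Var[Z/B]\le\mu$, Wald's identities give
\[
\E[(S-\mu N)^2]\le\mu\E[N]=\E[S]\le2h .
\]
With probability at least $3/4$, therefore, $|S-\mu N|\le\sqrt{8h}=\eps h/3\le\eps S/3$.
In that event $S/N\le3\mu/2$, and so $|S/N-\mu|\le\eps\mu/2$.
Output $BS/N$.
The expected time is $O(fLh/\mu)$, which is the stated bound.
\end{proof}

\section{The Local Push Method}\label{sec:push}

For $\theta>0$, let $\clip_{\theta}$ replace each entry of a vector by the nearest point of $[-\theta,\theta]$.
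Starting from $\vy_0:=\vzero$, define for $k=0,\dots,L-1$
\[
\vr_k:=\clip_{\theta}(\P\vy_k+\vc),\qquad \vy_{k+1}:=\P\vy_k+\vc-\vr_k .
\]
Subtracting from $\vx_{k+1}=\P\vx_k+\vc$ gives $\vx_{k+1}-\vy_{k+1}=\P(\vx_k-\vy_k)+\vr_k$.
Therefore
\begin{equation}\label{eq:split}
\vx_L=\vy_L+\sum_{\ell=0}^{L-1}\P^{\ell}\vr_{L-1-\ell},\qquad\text{with }\|\vr_k\|_{\infty}\le\theta\text{ for all }k.
\end{equation}

\begin{lemma}\label{lem:push}
Let $\M$ be CDD and assume \textup{(A2)}.
In time $O(\|\vb\|_0+L\|\vb\|_1/\theta)$ we can compute $\vt^{\top}\vy_L$, after which any entry $\vr_k(v)$ can be read in constant time.
\end{lemma}

\begin{proof}
Write $\vol(\vy):=\sum_{v\in\supp(\vy)}d(v)$.
Wherever $\vy_{k+1}(v)\ne0$, we have $|\vy_{k+1}(v)|+\theta=|(\P\vy_k+\vc)(v)|$.
Multiply by $d(v)$, sum over these $v$, and apply~\eqref{eq:col}:
\begin{equation}\label{eq:mass}
\|\D\vy_{k+1}\|_1+\theta\vol(\vy_{k+1})\le\|\D(\P\vy_k+\vc)\|_1\le\|\D\vy_k\|_1+\tfrac12\|\vb\|_1 .
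\end{equation}
Summing over $k$ gives $\sum_{k=1}^{L}\vol(\vy_k)\le L\|\vb\|_1/(2\theta)$.
The case $k=0$ alone gives $\vol(\vy_1)\le\|\vb\|_1/(2\theta)$.

One scan of $\vb$ finds $\vy_1$, whose support is $\{v:|\vc(v)|>\theta\}$.
If this set is empty, all $\vy_k$ vanish and we stop.
Column $v$ of $\M$ has absolute sum at most $2d(v)$, so by (A2) it has $O(d(v))$ nonzero entries.
Thus $\P\vy_k$ can be computed and stored in time $O(\vol(\vy_k))$.
Since $\supp(\vy_{k+1})\subseteq\supp(\P\vy_k)\cup\supp(\vy_1)$, round $k$ takes time $O(\vol(\vy_k)+\vol(\vy_1))$.
These costs, and the cost $O(\vol(\vy_L))$ of evaluating $\vt^{\top}\vy_L$, add up to $O(L\|\vb\|_1/\theta)$.
Finally, $\vr_k(v)$ is computed on demand from $\vc(v)$ and the stored vector $\P\vy_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:push}]
Take $\theta:=\eps/(2L)$ and output $\vt^{\top}\vy_L$.
By~\eqref{eq:split} and~\eqref{eq:row}, we have $\|\vx_L-\vy_L\|_{\infty}\le L\theta=\eps/2$, so $|\vt^{\top}\vx_L-\vt^{\top}\vy_L|\le\frac12\eps\|\vt\|_1$.
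Lemma~\ref{lem:push} gives the running time.
\end{proof}

\section{The Bidirectional Method}\label{sec:bidirectional}

\begin{proof}[Proof of Theorem~\ref{thm:bidirectional}]
Scan $\vb$ once to find $\|\vb\|_1$ and $\|\D^{-1}\vb\|_{\infty}$.
Compute $\vt^{\top}\vy_L$ by Lemma~\ref{lem:push}.
Add to it the estimate of Lemma~\ref{lem:walk} with $\vg_{\ell}=\vr_{L-1-\ell}$, $\rho=\theta$, and $\delta=\eps/2$.
By~\eqref{eq:split}, the result is within $\eps/2$ of $\vt^{\top}\vx_L$ with probability at least $3/4$.
Apart from scanning $\vb$, the time is
\[
O\left(\frac{L\|\vb\|_1}{\theta}+\frac{f\|\vt\|_1^2L^3\theta^2}{\eps^2}\right).
\]
For $\theta^3=\eps^2\|\vb\|_1/(f\|\vt\|_1^2L^2)$, both terms equal
\[
T_1:=f^{1/3}\|\vt\|_1^{2/3}\|\vb\|_1^{2/3}L^{5/3}\eps^{-2/3}.
\]
Alternatively, Lemma~\ref{lem:walk} with $\vg_{\ell}=\vc$ achieves the same accuracy in time $O(T_0)$, where
\[
T_0:=f\|\vt\|_1^2\|\D^{-1}\vb\|_{\infty}^2L^3\eps^{-2}.
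\]
Run whichever algorithm has the smaller bound.
This gives the first bound of the theorem, and also the second, since
\[
\min\{T_0,T_1\}\le T_0^{1/4}T_1^{3/4}=f^{1/2}\|\vt\|_1\|\vb\|_1^{1/2}\|\D^{-1}\vb\|_{\infty}^{1/2}L^2\eps^{-1}.\qedhere
\]
\end{proof}

\paragraph{The transposed versions.}
We use the transposition argument of~\cite{KWY26}.
Since $(\P^{\ell}\D^{-1})^{\top}=(\I-\frac12\D^{-1}\M^{\top})^{\ell}\D^{-1}$, the number $\vt^{\top}\vx_L$ is unchanged when $(\M,\vb,\vt)$ is replaced by $(\M^{\top},\vt,\vb)$.
The proofs of Theorems~\ref{thm:cubic}, \ref{thm:relative}, \ref{thm:push}, and~\ref{thm:bidirectional} use $\vb\in\range(\M)$ only to compare $\vt^{\top}\vx_L$ with $\vt^{\top}\xs$.
We may therefore make that comparison in the original system and run the algorithm on the transposed one.

\end{document}
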